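\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pent}{Pent}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} #2\par\smallskip}

\title{Algebraic Three-Factor Analysis}
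\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{factor analysis model, ideal of invariants, degree, septad, free resolution}
\subjclass{62H25, 62R01, 13D02, 14M12, 14N07}

\begin{document}

\begin{abstract}
A factor analysis model imposes polynomial relations on the covariances of the observed variables. Generators for these relations, valid for any number of observed variables, have been known only for one and two factors. In this paper, we determine them for three factors. The ideal of invariants is generated by five explicit families of polynomials of degrees four, seven and eight, and we count its minimal generators. We also prove the conjecture of Drton, Sturmfels and Sullivant that off-diagonal minors and septads cut out the three-factor variety. Our method allows the communalities to become infinite. For every number of factors, it yields the Zariski closure of the model, a formula for its degree, and the number of complex solutions at the Ledermann bound.
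\end{abstract}
\maketitle

\section{Introduction}

Factor analysis attributes the dependence among many measurements to a few unobserved common causes. Since its beginnings in psychometrics, such hypotheses have been examined by checking polynomial equations in the covariances. These equations provide test statistics that do not require the model to be fitted; see \cite[Section 3]{DSS}.

In the model with $p$ observed variables and $m$ factors, the observed vector is $X=\Lambda Y+\varepsilon$. Here $\Lambda\in\mathbb{R}^{p\times m}$ is the loading matrix, the coordinates of $Y$ and $\varepsilon$ are mutually independent, and the factors $Y_h$ have variance one. The covariance matrices of $X$ form the set
\[
F_{p,m}=\{\Lambda\Lambda^\top+\Omega:\ \Lambda\in\mathbb{R}^{p\times m},\ \Omega\text{ diagonal and positive definite}\}.
\]
The \emph{ideal of invariants} $I_{p,m}$ consists of the polynomials in the off-diagonal entries $\sigma_{ij}$ that vanish on $F_{p,m}$. It arises from the ideal $M_{p,m}$ of $(m+1)\times(m+1)$-minors of a symmetric matrix by eliminating the diagonal entries, which are called \emph{communalities} \cite[Theorem 7]{DSS}.

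For $m=1$, the ideal is generated by tetrads \cite{DST}. For $m=2$, it is generated by off-diagonal $3\times3$-minors and Kelley's pentads \cite{Kelley}. This was conjectured by Drton, Sturmfels and Sullivant \cite{DSS} and proved by Brouwer and Draisma \cite{BD} with a computer calculation. A Gr\"obner basis is due to Sullivant \cite{Sullivant}. For every $m$, finitely many equations up to relabeling define the Zariski closure of the model \cite{Draisma,DEFM}, but these results do not identify the equations.

For $m=3$, the ideal was computed by machine for $p\le 9$ in \cite{DSS}. Those authors conjectured a set-theoretic description \cite[Conjecture 28]{DSS} and stated that they had no conjecture for the generators. In their study of sparse models with two factors, Drton, Grosdos, Portakal and Sturma \cite[Section 3]{DGPS} record a minimal generating set for the full three-factor model as an open problem. We solve this problem for all $p$, without machine computation.

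\begin{example}
Seven is the smallest number of observed variables on which three factors impose equations. The ideal $I_{7,3}$ has $15$ minimal generators of degree seven, the \emph{septads}, and $21$ of degree eight. With eight variables, off-diagonal $4\times4$-minors and polarized septads appear. With nine variables, one more polynomial of degree seven is needed, up to relabeling. We show that nothing new appears after that.
\end{example}

The paper and its results are arranged as follows. In Section~\ref{sec:degree}, we let each communality range over a projective line. For all $m$, this describes the Zariski closure of the model (Theorem~\ref{thm:closure}) and gives its degree (Theorem~\ref{thm:degree}).

Section~\ref{sec:invariants} contains the main result, Theorem~\ref{thm:main}. It gives explicit generators of $I_{p,3}$ and shows that a minimal generating set consists of
\[
14\binom p8\text{ quartics},\qquad 15\binom p7+140\binom p8+126\binom p9\text{ septics},\qquad 21\binom p7\text{ octics}.
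\]
The main tool is Proposition~\ref{prop:transfer}, which holds for all $m$. It transfers the known free resolution of $M_{p,m}$ through the elimination of the diagonal. In Theorem~\ref{thm:radical}, we prove the set-theoretic conjecture of \cite{DSS}. Section~\ref{sec:open} lists open questions.

\section{Variety and Degree}\label{sec:degree}

We work over $\C$. All generators below have rational coefficients, so the statements on ideals also hold over $\mathbb{R}$. Let $V=[p]$ and $1\le m<p$. Write $\Sigma=(\sigma_{ij})$ for the generic symmetric matrix and $d_i=\sigma_{ii}$ for its diagonal entries. Put
\[
P=\C[\sigma_{ij}:i\le j],\qquad S=\C[\sigma_{ij}:i<j],\qquad R=R_{p,m}=P/M_{p,m},\qquad \cA=S/I_{p,m}\subseteq R.
\]
The substitution $\sigma_{ij}=\lambda_i^\top\lambda_j$, with $\lambda_i\in\C^m$, identifies $R$ with a ring of orthogonal invariants. It is a normal domain of dimension $pm-\binom m2$. By \cite[Theorem 2]{DSS},
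\begin{equation}\label{eq:dim}
\dim\cA=\min\Big\{pm-\binom m2,\ \binom p2\Big\}.
\end{equation}
We grade all rings by $\mathbb{Z}^p$, giving $\sigma_{ij}$ the \emph{weight} $e_i+e_j$. A weight $a$ has degree $\deg a=\frac12\sum_i a_i$. Its \emph{type} is the list of its nonzero entries, such as $(3,3,2^5)$. We write $e_J=\sum_{i\in J}e_i$.

The projection $\Spec R\to\Spec S$ is not proper. We correct this as follows. Multilinear resultants in the communalities were used in \cite[Section 6]{DSS} to find individual invariants, and the construction below is a related homogenization of the entire rank condition.

\begin{definition}
Give the $i$th factor of $(\PP^1)^p$ the homogeneous coordinates $[d_i:u_i]$. Let $Z\subseteq\Spec S\times(\PP^1)^p$ be the subscheme defined by the $(m+1)\times(m+1)$-minors of the matrix with diagonal entries $d_i$ and off-diagonal entries $u_i\sigma_{ij}$. Let $\pi:Z\to\Spec S$ be the projection.
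\end{definition}

For $J\subseteq V$, let $U_J$ be the affine chart with $d_i=1$ for $i\in J$ and $u_i=1$ for $i\notin J$. Its coordinate $u_i$, $i\in J$, is the reciprocal of the $i$th communality and has weight $-2e_i$. Note that $Z\cap U_\emptyset=\Spec R$. Let $D_u=\mathrm{diag}(u_i:i\in J)$, let $\Sigma^\circ$ be $\Sigma$ with zero diagonal, and define
\[
\delta_J=\det(\Id+D_u\Sigma^\circ_{J,J}),\qquad
\Sigma'=\Sigma_{J^c,J^c}-\Sigma_{J^c,J}(\Id+D_u\Sigma^\circ_{J,J})^{-1}D_u\Sigma_{J,J^c}.
\]

\begin{lemma}\label{lem:chart}
Let $R'$ be the ring $R_{p-|J|,m-|J|}$ in the entries of $\Sigma'$, with $R'=0$ if $|J|>m$. Then
\[
\cO(Z\cap U_J)[\delta_J^{-1}]=R'[u_i,\sigma_{ik}:i\in J,\ k\ne i][\delta_J^{-1}].
\]
In particular, $Z$ is a normal irreducible variety in which $\Spec R$ is dense.
\end{lemma}

\begin{proof}
The matrix $\Sigma'$ is symmetric, because $(\Id+D_u\Sigma^\circ_{J,J})^{-1}D_u=D_u(\Id+\Sigma^\circ_{J,J}D_u)^{-1}$. It is the Schur complement of the $J\times J$ block in the matrix defining $Z$. Hence $Z$ is defined by the minors of $\Sigma'$ of size $m+1-|J|$ wherever $\delta_J\neq0$. Replacing $\Sigma_{J^c,J^c}$ by $\Sigma'$ is an invertible change of coordinates, which gives the formula.

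A point with $u_i=0$ exactly for $i\in J$ lies in $U_J$ and has $\delta_J=1$. So these open sets cover $Z$. Each nonempty one is normal and irreducible and meets $U_\emptyset$.
\end{proof}

\begin{theorem}\label{thm:closure}
A point $\sigma\in\Spec S$ lies in $\VV(I_{p,m})$ if and only if, for some $J\subseteq V$ with $|J|\le m$, the diagonal of the submatrix indexed by $V\setminus J$ can be filled in so that its rank is at most $m-|J|$.
\end{theorem}

\begin{proof}
The map $\pi$ is proper and $\Spec R$ is dense in $Z$, so $\pi(Z)=\VV(I_{p,m})$. At a point with $u_i=0$ exactly for $i\in J$, we have $\Sigma'=\Sigma_{J^c,J^c}$.
\end{proof}

\begin{example}
Let $p=3$ and $m=1$. The point $\sigma_{12}=\sigma_{13}=1$, $\sigma_{23}=0$ has no completion of rank one. It is the limit obtained from the loadings $(t,1/t,1/t)$ as $t\to\infty$, and it corresponds to $J=\{1\}$.
\end{example}

Since $\pi$ is proper, the modules $H^i(Z,\cO_Z)$ are finitely generated over $\cA$. In particular,
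\[
\cB=H^0(Z,\cO_Z)
\]
is a ring with $\cA\subseteq\cB\subseteq R$ that is finite over $\cA$. We compute cohomology with the $p$-fold \v{C}ech complex $\check C$ that has the form $[\Gamma^0\oplus\Gamma^\infty\to\Gamma^\times]$ in each direction $i$. The three symbols stand for sections over the parts of the $i$th line where $u_i\neq0$, where $d_i\ne0$, and where both hold. In each direction there are two exact sequences of complexes:
\begin{align}
0\to[\Gamma^\infty\to\Gamma^\times]\to[\Gamma^0\oplus\Gamma^\infty\to\Gamma^\times]\to\Gamma^0\to0,\label{eq:seq1}\\
0\to[\Gamma^0\to\Gamma^\times]\to[\Gamma^0\oplus\Gamma^\infty\to\Gamma^\times]\to\Gamma^\infty\to0.\label{eq:seq2}
\end{align}

Put $q=p-m$. By \eqref{eq:dim}, the ideal $I_{p,m}$ is nonzero exactly if $p<\binom{q+1}2$. The case of equality is the \emph{Ledermann bound} \cite{Ledermann}.

\begin{theorem}\label{thm:degree}
If $p<\binom{q+1}{2}$, then
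\begin{equation}\label{eq:degree}
\deg\VV(I_{p,m})=\sum_{k=0}^m(-1)^k\binom pk\prod_{i=0}^{q-1}\frac{\binom{p-k+i}{q-i}}{\binom{2i+1}{i}}.
\end{equation}
If $p=\binom{q+1}2$, then a general $\sigma$ has exactly $p!\prod_{i=1}^{q-1}i!/(2i+1)!$ complex diagonal completions of rank at most $m$.
\end{theorem}

\begin{proof}
In both cases $\pi$ is generically finite onto its image, by \eqref{eq:dim}. The product in \eqref{eq:degree} is the degree of $R_{p-k,m-k}$ \cite{HT}.

\claim{1}{The right-hand side of \eqref{eq:degree} equals $\deg\pi\cdot\deg\VV(I_{p,m})$.}

Use \eqref{eq:seq1} in every direction. This filters $\check C(\cO_Z)$ with one graded piece for each $J\subseteq V$. That piece computes the local cohomology of $\cO(Z\cap U_J)$ with respect to $(u_i:i\in J)$. Since $\delta_J\equiv1$ modulo this ideal, inverting $\delta_J$ does not change it. By Lemma~\ref{lem:chart}, it is concentrated in cohomological degree $|J|$, where it equals
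\[
R'[\sigma_{ik}:i\in J,\ k\neq i]\otimes\bigotimes_{i\in J}u_i^{-1}\C[u_i^{-1}].
\]
Its Hilbert series is $t^{|J|}h_{|J|}(t)/(1-t)^{\dim Z}$, where $h_k(1)=\deg R_{p-k,m-k}$. The alternating sum of these series equals that of the modules $H^i(Z,\cO_Z)$. For $i>0$, these modules have smaller dimension than $Z$, while $\cB$ has rank $\deg\pi$ over $\cA$. Comparing the poles at $t=1$ proves the claim.

\claim{2}{If $p<\binom{q+1}2$, then $\deg\pi=1$.}

This is the complex version of a theorem of Bekker and ten Berge \cite{BtB}. We use the usual tangency argument; compare \cite{CC}. Let $\sigma$ be a general point of $\VV(I_{p,m})$. Each preimage of $\sigma$ is a general matrix $\Sigma$ of rank $m$. Let $L$ be a $p\times q$ matrix whose columns span $\ker\Sigma$. The conormal space at $\sigma$ consists of the matrices $LGL^\top$ with zero diagonal, where $G$ is symmetric. Thus $G$ ranges over the quadrics through the $p$ rows of $L$.

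The hypothesis forces $q\ge3$. A smooth quadric in $\PP^{q-1}$ lies on no other quadric, so $p\le\binom{q+1}2-1$ general points on it impose independent conditions. By openness, $p$ general points of $\PP^{q-1}$ lie on a smooth quadric. Hence the common kernel of the conormal vectors is $\ker L^\top$, the column space of $\Sigma$. This space therefore depends only on $\sigma$. It contains no unit vector, so two preimages of $\sigma$ cannot differ by a nonzero diagonal matrix. This proves the claim and \eqref{eq:degree}.

\medskip
Finally, let $p=\binom{q+1}2$, so that $\VV(I_{p,m})=\Spec S$. The product in \eqref{eq:degree} is a polynomial of degree $p$ in $p-k$ that vanishes for $m<k\le p$. The sum is its $p$th finite difference, which is $p!$ times its leading coefficient $\prod_{i=1}^{q-1}i!/(2i+1)!$. A general fiber of $\pi$ lies in $\Spec R$, so Claim 1 finishes the proof.
\end{proof}

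\begin{example}\label{ex:degree}
For $m=1$, we recover the degree $2^{p-1}-p$ from \cite{DST}. For $(p,m)=(5,2)$, we get $35-40+10=5$, the degree of the pentad. For $(p,m)=(7,3)$, we get $672-882+336-35=91$. At the Ledermann bound, the cases $(6,3)$, $(10,6)$ and $(15,10)$ have $2$, $12$ and $286$ solutions. An instance of the first case with two solutions goes back to Wilson and Worcester \cite{WW}.
\end{example}

\section{Algebraic Invariants of Three-Factor Models}\label{sec:invariants}

Except in Section~\ref{subsec:syzygies}, we now take $m=3$ and write $I=I_{p,3}$. For $p'<p$, the ideal $I_{p',3}$ is the sum of the weight spaces of $I$ supported on $[p']$. We may therefore assume $p\ge10$ when we determine generators.

\subsection{Generators}

The pentad on $[5]$ is
\[
\Pent_{[5]}=\frac1{10}\sum_{\rho\in\mathfrak S_5}\sgn(\rho)\,\sigma_{\rho(1)\rho(2)}\sigma_{\rho(2)\rho(3)}\sigma_{\rho(3)\rho(4)}\sigma_{\rho(4)\rho(5)}\sigma_{\rho(5)\rho(1)},
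\]
and we define it on other five-element sets by increasing relabeling. It generates the prime ideal $I_{5,2}$. We will use the theorem of \cite{BD} that pentads and off-diagonal $3\times3$-minors generate $I_{p,2}$.

For a six-element set $T$, let $S_T\subseteq S$ be generated by the variables with both indices in $T$. By \eqref{eq:dim}, $I_{6,3}=0$, so $S_T$ is a subring of $R$. For $T=[6]$ and distinct $k,l\in V$, put
\[
c_i=(-1)^i\Pent_{T\setminus i},\qquad y=\frac13\sum_{i\in T}c_id_i,\qquad g_{kl}=\sum_{i\in T\setminus\{k,l\}}c_i\sigma_{ik}\sigma_{il}.
\]

\begin{lemma}\label{lem:identities}
\leavevmode
\begin{enumerate}
\item[(a)] There are forms $b_2,b_4$ of degrees $2,4$ in $x\in\C^5$ such that
\[
\Pent_{[5]}(\sigma_{ij}-tx_ix_j)=\Pent_{[5]}-t\,b_2(x)+t^2b_4(x).
\]
For $x=\Sigma_{[5],6}$, the polynomial $Q=\Pent_{[5]}d_6^2-b_2(x)d_6+b_4(x)$ is zero in $R$.
\item[(b)] In $R$ we have $g_{kl}=\sigma_{kl}\big(y-\sum_{i\in T\cap\{k,l\}}c_id_i\big)$.
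\item[(c)] Each $c_id_i\in R$ is integral over $S_T$. If $k,l\in T$, then $\sigma_{kl}$ divides $g_{kl}$ in $S_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficient of each power of $t$ is alternating under $\mathfrak S_5$. A monomial in the coefficient of $t^3$, $t^4$ or $t^5$ is determined by its $\sigma$-variables, which form a graph with at most two edges on five vertices. Some transposition fixes such a graph, so the monomial has coefficient zero. If $\Sigma$ has rank at most three and $d_6\ne0$, then $(\sigma_{ij}-\sigma_{i6}\sigma_{j6}/d_6)$ has rank at most two. Its pentad vanishes, so $Q=0$.

(b) For symmetric $3\times3$ matrices $X_i$, let $\varphi(X_1,\dots,X_5)=\frac1{10}\sum_\rho\sgn(\rho)\tr(X_{\rho(1)}\cdots X_{\rho(5)})$. The expression $\sum_{i=1}^6(-1)^i\varphi(X_1,\dots,\widehat{X_i},\dots,X_6)X_i$ is alternating in six vectors of a six-dimensional space. It is therefore their determinant times a fixed matrix. By equivariance this matrix commutes with $SO_3$, so it is scalar. Taking $X_i=\lambda_i\lambda_i^\top$ and comparing traces gives $\sum_ic_i\lambda_i\lambda_i^\top=y\cdot\Id$. Now multiply by $\lambda_k^\top$ and $\lambda_l$.

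(c) The relation $\Pent_{[5]}Q=0$ is a monic equation for $c_6d_6$, and the other indices follow by relabeling. By (b), $g_{kl}/\sigma_{kl}$ is then integral over the polynomial ring $S_T$, so it lies in $S_T$.
\end{proof}

\begin{definition}\label{def:generators}
We consider the following polynomials and all their relabelings.
\begin{enumerate}
\item \emph{Off-diagonal minors:} $\det\Sigma_{A,B}$ for disjoint four-element sets $A,B$.
\item \emph{Septads} \cite{DSS}: the resultants with respect to $d_7$ of two minors $\det\Sigma_{A\cup7,B\cup7}$ and $\det\Sigma_{A'\cup7,B'\cup7}$, where $A\sqcup B=A'\sqcup B'=[6]$ are partitions into triples. Both minors are linear in $d_7$.
\item \emph{Polarized septads:} $\sum_{i=1}^6\sigma_{i8}\,\partial f/\partial\sigma_{i7}$, where $f$ is any relabeling of a septad within $[7]$.
\item \emph{The polarization of $Q$:}
\[
\Theta=\frac13\Pent_{[5]}\,(\sigma_{67}\sigma_{89}+\sigma_{68}\sigma_{79}+\sigma_{69}\sigma_{78})-\frac16\sum_{6\le k<l\le9}\sigma_{k'l'}\,b_2(x^k,x^l)+b_4(x^6,x^7,x^8,x^9).
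\]
Here $x^l=\Sigma_{[5],l}$, $\{k,l,k',l'\}=\{6,7,8,9\}$, and $b_2,b_4$ also denote the associated symmetric multilinear forms.
\item \emph{The octic:}
\[
\Xi=\sigma_{27}g_{17}-\sigma_{17}g_{27}+\sigma_{17}\sigma_{27}\Big(\frac{g_{23}}{\sigma_{23}}-\frac{g_{13}}{\sigma_{13}}\Big).
\]
\end{enumerate}
\end{definition}

All of them lie in $I$. This is clear for (1) and (2). For (3), substitute $\lambda_7+t\lambda_8$ for $\lambda_7$ in $f$. The polynomial $\Theta$ is symmetric and multilinear in $\lambda_6,\dots,\lambda_9$, and it becomes $Q$ when these four vectors are equal. For $\Xi$, apply Lemma~\ref{lem:identities}(b) and (c).

\begin{theorem}\label{thm:main}
For every $p$, the polynomials in Definition~\ref{def:generators} generate $I_{p,3}$. Every minimal generating set that is homogeneous for the weights has the numbers of elements shown in Table~\ref{tab:generators}, and no elements of other weights.
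\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
family & degree & type of weight & \# per weight & \# in total\\
\hline
off-diagonal minors & 4 & $(1^8)$ & 14 & $14\binom p8$\\
septads & 7 & $(2^7)$ & 15 & $15\binom p7$\\
polarized septads & 7 & $(2^6,1,1)$ & 5 & $140\binom p8$\\
$\Theta$ & 7 & $(2^5,1^4)$ & 1 & $126\binom p9$\\
$\Xi$ & 8 & $(3,3,2^5)$ & 1 & $21\binom p7$\\
\hline
\end{tabular}
\medskip
\caption{Minimal generators of the three-factor ideal.}
\label{tab:generators}
\end{table}

To prove the theorem, we first find a presentation of $\cB$ and then determine $\cB/\cA$. Passing through a finite extension in this way is familiar from the geometric technique for syzygies \cite{Weyman}; see, for example, \cite{SamKalman}.

\subsection{Syzygies}\label{subsec:syzygies}

In this subsection, $m$ is arbitrary. Let $F_\bullet$ be the $GL_p$-equivariant minimal free resolution of $R$ over $P$, with $F_n=P\otimes\TT_n$ and $\TT_n=\Tor^P_n(R,\C)$. We write $\mathbf S_\mu$ for the irreducible representation of $GL_p$ with highest weight $\mu$, and $\alpha'$ for the conjugate of a partition $\alpha$.

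\begin{theorem}[{J\'ozefiak, Pragacz and Weyman \cite{JPW}; see \cite[Theorem 6.3.1(c)]{Weyman}}]\label{thm:jpw}
The representation $\TT_n$ is the direct sum of the $\mathbf S_\mu$ with
\[
\mu=(2r+\alpha_1,\dots,2r+\alpha_{2r},(2r)^{m-1},\alpha'_1,\alpha'_2,\dots),
\]
where $r\ge0$ and $\alpha$ is a partition with at most $2r$ parts such that $n=r(2r-1)+|\alpha|$. This summand has degree $n+rm$.
\end{theorem}

The summands with a given $r$ form \emph{strand $r$}. We often use two facts about a weight of $\mathbf S_\mu$. Any $k$ of its entries sum to at most $\mu_1+\dots+\mu_k$. Consequently, it has at least as many nonzero entries as $\mu$.

A Koszul complex carries anticommuting \emph{contractions} $\iota_{ij}$, which remove the exterior generator belonging to $\sigma_{ij}$. They act on Koszul homology, lowering the homological degree by one and the weight by $e_i+e_j$. In particular, they act on $\TT$ and preserve the strands. Up to sign, the linear part of the differential of $F_\bullet$ is $\sum_{i\le j}\sigma_{ij}\iota_{ij}$; see \cite[Chapter 7]{Eisenbud}.

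Let $K$ be the Koszul complex on the variables of $S$, and define
\[
H_s=H_s\big(K\otimes_S\check C(\cO_Z)\big),
\]
where \v{C}ech degrees count negatively. If $\cO_Z$ has no higher cohomology, then $H_s=\Tor_s^S(\cB,\C)$. We call a set $W\subseteq V$ \emph{admissible} for a weight $a$ if
\[
\{i:a_i\ge2\}\subseteq W\subseteq\{i:a_i\ge1\}.
\]
Let $\cE_W=\bigotimes_{i\in W}\C[d_i^{\pm1}]/\C[d_i]$, with all other variables of $P$ acting as zero. It has the basis $d^{-t}$, $t\in\mathbb{Z}_{\ge1}^W$.

\begin{proposition}\label{prop:transfer}
If $W$ is admissible for $a$ and $w=|W|$, then
\[
(H_s)_a\cong H_{s+w}(F_\bullet\otimes_P\cE_W)_a.
\]
Let $\Phi_W:(\TT_{s+w})_{a+2e_W}\to(H_s)_a$ send $z$ to the class of the cycle $z\otimes d^{-e_W}$. Then the following hold.
\begin{enumerate}
\item[(i)] If $i\ne j$ and $W$ is also admissible for $a-e_i-e_j$, then $\iota_{ij}\Phi_W=\pm\Phi_W\iota_{ij}$.
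\item[(ii)] If $a_l=1$ and $l\notin W$, then $\Phi_{W\cup l}=\pm\Phi_W\iota_{ll}$.
\item[(iii)] A permutation that preserves $a$ and $W$ commutes with $\Phi_W$ up to the sign of its restriction to $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal T$ be a homology sheaf of $K\otimes_S\cO_Z$. The variables of $S$ annihilate $\mathcal T$, so $\delta_J$ acts on $\mathcal T(U_J)$ as the identity. We may thus compute $\mathcal T(U_J)$ in the ring of Lemma~\ref{lem:chart}. The off-diagonal entries of $\Sigma'$ differ from those of $\Sigma_{J^c,J^c}$ by combinations of the $\sigma_{ik}$ with $i\in J$. Using them instead gives an isomorphic Koszul complex. Therefore
\[
\mathcal T(U_J)=\mathcal T'\otimes\C[u_i:i\in J],
\]
where $\mathcal T'$ is a Koszul homology module of $R'$. The weights of $\mathcal T'$ are supported on $J^c$.

Fix a direction $i$, and fix one of the three open sets in each other direction. By localizing the last formula, we get $\Gamma^\infty(\mathcal T)=L[u_i]$ and $\Gamma^\times(\mathcal T)=L[u_i^{\pm1}]$, where all weights of $L$ have $i$th entry zero. Hence $\Gamma^\infty(\mathcal T)_a=0$ if $a_i\ge1$, and $\Gamma^\infty(\mathcal T)_a\to\Gamma^\times(\mathcal T)_a$ is bijective if $a_i\le1$.

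Now treat the directions one at a time. For $i\in W$, pass to the subcomplex in \eqref{eq:seq2}. For $i\notin W$, pass to the quotient in \eqref{eq:seq1}. The discarded complex is acyclic in weight $a$ at each step, as one sees by taking Koszul homology first and then cohomology in direction $i$. What remains is
\begin{equation}\label{eq:local}
(K\otimes_SR)\otimes_P\bigotimes_{i\in W}\big[P\to P[d_i^{-1}]\big].
\end{equation}
As a complex of $P$-modules, $K\otimes_SR$ is quasi-isomorphic to $F_\bullet\otimes_P\C[d_1,\dots,d_p]$. So \eqref{eq:local} is quasi-isomorphic to $F_\bullet\otimes_P\cE_W[d_i:i\notin W]$, shifted by $w$. The variables $d_i$ with $i\notin W$ cannot occur in weight $a$, because $a_i\le1$. This proves the isomorphism.

Next, map $[P\xrightarrow{d_i}P]$ to $[P\to P[d_i^{-1}]]$ by the identity on the first term and division by $d_i$ on the second. This maps the Koszul complex of $R$ on the variables of $S$ and the $d_i$, $i\in W$, into \eqref{eq:local}, with a shift by $w$ and by $2e_W$. In weight $a+2e_W$, this is the Koszul complex on all variables of $P$. The map corresponds to the inclusion of $\C d^{-e_W}$ into $\cE_W$, so it induces $\Phi_W$.

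All the maps between Koszul and \v{C}ech complexes used here commute, up to sign, with the contractions of $K$. They commute with permutations up to the sign from reordering the factors indexed by $W$. This gives (i) and (iii). For (ii), the identifications for $W\cup l$ and $W$ are related by the projection $[\Gamma^0\to\Gamma^\times]\to\Gamma^0$ in direction $l$. On $[P\xrightarrow{d_l}P]$, the projection to the first term is $\iota_{ll}$.
\end{proof}

\subsection{Minimal Generating Set}

We return to $m=3$. Let $N_k\subseteq\TT_{6+k}$ be the part in strand $2$, so that
\begin{align*}
N_0&=\mathbf S_{(4^6)}, & N_2&=\mathbf S_{(6,4^5,1,1)}\oplus\mathbf S_{(5,5,4^4,2)},\\
N_1&=\mathbf S_{(5,4^5,1)}, & N_3&=\mathbf S_{(7,4^5,1^3)}\oplus\mathbf S_{(6,5,4^4,2,1)}\oplus\mathbf S_{(5^3,4^3,3)}.
\end{align*}
Let $N_k^\vee$ be the dual space, with $GL_p$ acting through the transpose, so that it has the same weights as $N_k$. The duals of the contractions make $\bigoplus_kN_k^\vee$ an equivariant module over the exterior algebra $\bigwedge P_1$ on the linear forms of $P$. We write $[ij]$ for the action of $\sigma_{ij}$. It is a nonzero multiple of the dual of $\iota_{ij}$.

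For $i\neq j$, let $E_{j\to i}\in\mathfrak{gl}_p$ be the derivation that replaces one index $j$ by $i$. For a six-element set $T$, let $v_T$ span the weight space of $N_0^\vee$ of weight $4e_T$. The two facts about weights give
\begin{equation}\label{eq:killed}
[ij]v_T=0\ \text{ if }i,j\in T,\qquad E_{j\to i}v_T=0\ \text{ if }i\in T\text{ or }j\notin T.
\end{equation}
The module structure of the strands is studied in \cite{JPW,Sam}. We need only one property, which we prove directly.

\begin{lemma}\label{lem:nonzero}
We have $[17][27][18]\,v_{[6]}\ne0$.
\end{lemma}

\begin{proof}
We first show that, for $1\le k\le3$, no nonzero element of $N_k$ is killed by all contractions. Otherwise some highest weight vector $z\in N_k$ is killed. Its weight $\mu$ satisfies $5\le\mu_1\le7$. Put $n=6+k$ and consider $F_\bullet\otimes_P\C[d_1^{\pm1}]$, where the other variables act as zero. The differential of $z$ has no linear part. Its component in strand $1$ would be $d_1^4$ times a generator of weight $\mu-8e_1$, and there is none. So $z$ is a cycle.

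By Lemma~\ref{lem:chart} with $J=\{1\}$, the homology of this complex is $\Tor(R_{p-1,2},\C)\otimes\C[d_1^{\pm1}]$. By Theorem~\ref{thm:jpw} for two factors, a nonzero class of weight $\mu$ in position $n$ has degree $n+2r+\mu_1/2$ for some $r$. Since $z$ has degree $n+6$, this would make $\mu_1$ divisible by $4$. Hence $z$ is a boundary. Strand $3$ begins at $\TT_{15}$, and lower strands do not map to strand $2$. So $\mu+2e_1$ must be a weight of $N_{k+1}$. But its first four entries sum to $18+k$, whereas the bound in $N_{k+1}$ is $17+k$. This is a contradiction.

Dually, $N_3^\vee=\bigwedge^3P_1\cdot N_0^\vee$. The vector $v=v_{[6]}$ generates $N_0^\vee$ under the lowering operators. Thus $N_3^\vee$ is spanned by $\bigwedge^3P_1\cdot v$ and the images of the lowering operators. These images do not span the weight space of the highest weight $(6,5,4^4,2,1)$. So some monomial of weight $2e_1+e_2+2e_7+e_8$ does not kill $v$. By \eqref{eq:killed}, each of its three factors contains an index $7$ or $8$. The only such monomial is $[17][27][18]$.
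\end{proof}

\begin{proposition}\label{prop:torB}
We have $H_s=\Tor^S_s(\cB,\C)$ for all $s$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] $H_0$ has dimension one in weight $0$ and in each weight of type $(2^6)$, and vanishes otherwise.
\item[(b)] $H_1$ has dimension $14$, $15$, $6$, $1$, $1$ in each weight of type $(1^8)$, $(2^7)$, $(2^6,1,1)$, $(2^5,1^4)$, $(3,2^5,1)$, respectively, and vanishes otherwise.
\item[(c)] In weight $2e_{[7]}$, the group $\mathfrak S_7$ acts irreducibly on $H_1$. In weight $2e_{[6]}+e_7+e_8$, the transposition $(7\,8)$ acts trivially on $H_1$.
\item[(d)] $H_2$ has dimension $4$ in each weight of type $(3,3,2^5)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:transfer} with $W=\{i:a_i\ge2\}$. Consider a nonzero chain $z\otimes d^{-t}$ of weight $a$, where $z\in\TT_{s+w}$ lies in a summand $\mathbf S_\mu$ of strand $r$. Then $z$ has weight $a+2t$, whose entries on $W$ are at least $4$. In particular, $a\geq 0$. We have
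\begin{equation}\label{eq:bounds}
r(2r-1)\le s+w,\qquad w\le\deg a=s+3r-(|t|-w)\le s+3r.
\end{equation}
Together these give $r(r-2)\le s$. So $r\le2$ whenever $s\le2$. Strand $0$ contributes only $s=0$, $a=0$.

Let $r=1$ and $s\le1$. Then $\mu=(2+\alpha_1,2+\alpha_2,2,2,\alpha')$ with $|\alpha|=s+w-1\le w$. If $w=1$, then $\mu_1\le3$, which is impossible. If $w\ge2$, then $\mu_1+\mu_2\ge8$, so $w\ge|\alpha|\ge4$. By \eqref{eq:bounds}, $a$ has type $(2^4)$. This is also impossible, because $\mu$ has at least six parts. Hence $w=0$, $s=1$, and $a$ has type $(1^8)$. The differential vanishes for $W=\emptyset$, and this weight has multiplicity $14$ in $\mathbf S_{(2^4)}$.

Let $r=2$. Then $s\ge0$, so we have shown that $H_s=0$ for $s<0$. If $i>0$ were maximal with $H^i(Z,\cO_Z)\ne0$, then $H_{-i}=H^i(Z,\cO_Z)\otimes_S\C$ would be nonzero by Nakayama's lemma. Thus $H_s=\Tor_s^S(\cB,\C)$.

In the rest of the proof, the degree of $a$ excludes strand $1$, and $s+w\le10$ excludes strand $3$. The chains with $t=e_W$ are cycles. They can be hit only by chains whose factor $z$ has an entry at least $6$ in its weight. Such a weight occurs neither in $N_0$ and $N_1$ nor on at most seven indices, since a summand of strand $2$ with at most seven parts has $\mu_1\le5$. So boundaries will occur only for the type $(2^6,1,1)$.

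If $s=0$, then \eqref{eq:bounds} forces the type $(2^6)$ and $t=e_W$. This proves (a). If $s=1$, then $5\le w\le7$, and we treat these cases in turn.

\smallskip
\emph{Case $w=5$.} Here $z\in N_0$, so $t=e_W$ and $a$ has type $(2^5,1^4)$. There is exactly one semistandard tableau of shape $(4^6)$ and content $(4^5,1^4)$.

\smallskip
\emph{Case $w=7$.} By \eqref{eq:bounds}, $a$ has type $(2^7)$ and $t=e_W$. We need the weight space $(4^7)$ of $\mathbf S_{(5,5,4^4,2)}$. For $GL_7$, this is the zero weight space of the first summand of
\[
\textstyle\bigwedge^2\C^7\otimes\mathrm{Sym}^2(\C^7)^*=\mathbf S_{(1,1,0^4,-2)}\oplus\mathbf S_{(1,0^5,-1)}.
\]
Let $\mathrm{St}$ be the six-dimensional standard representation of $\mathfrak S_7$. The zero weight space on the left is $\bigwedge^2\C^7=\bigwedge^2\mathrm{St}\oplus\mathrm{St}$, and that of the last summand is $\mathrm{St}$. We are left with the irreducible representation $\bigwedge^2\mathrm{St}$ of dimension $15$.

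\smallskip
\emph{Case $w=6$.} Here $z\in N_1$, so $t=e_W$, and $a$ has at least seven nonzero entries. The type $(3,2^5,1)$ corresponds to an extremal weight, which has multiplicity one. It remains to consider $a=2e_T+e_7+e_8$ with $T=[6]$. Under $GL_6\times GL_2$, the relevant part of $N_1$ is
\[
(\mathbf S_{(4^6)}\oplus\mathbf S_{(5,4^4,3)})\otimes\C^2\otimes\C^2.
\]
The weight $(4^6)$ has multiplicity $1+5$ in the first factor. So the cycles form a space of dimension $12$, and both eigenspaces of $(7\,8)$ have dimension $6$.

The boundaries are spanned by $\iota_{ii}z_i$ for $i\in T$, where $z_i\in N_2$ is the extremal vector of weight $4e_T+2e_i+e_7+e_8$. Each $z_i$ spans the determinant representation of $GL_2$, so the boundaries are antisymmetric under $(7\,8)$. For $k\in T$, put $\xi_k=E_{k\to7}([k8]v_T)\in N_1^\vee$. Applying $E_{k\to7}$ to $[ii][k8]v_T=0$ gives
\[
[ii]\xi_k=0\ \text{ for }i\in T\setminus k,\qquad [kk]\xi_k=-2[k7][k8]v_T.
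\]
The last vector is nonzero by Lemma~\ref{lem:nonzero}. Thus the $\xi_k$ pair with the $\iota_{ii}z_i$ by an invertible diagonal matrix. The six boundaries are independent and fill the antisymmetric eigenspace. With Proposition~\ref{prop:transfer}(iii), this proves (b) and (c).

\smallskip
For (d), we need the multiplicity of $(5,5,4^5)$ in $\mathbf S_{(5^3,4^3,3)}$. From the decomposition $\bigwedge^3\C^7\otimes(\C^7)^*=\mathbf S_{(1,1,1,0,0,0,-1)}\oplus\bigwedge^2\C^7$, it equals $5-1=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC=\cB/\cA$, let $\mathfrak m$ be the ideal of all variables of $S$, and abbreviate $\Tor^S_s(-,\C)$ to $\Tor_s(-)$. We have to determine $I/\mathfrak mI=\Tor_1(\cA)$. Since $1$ is a minimal generator of $\cB$, there is an exact sequence
\begin{equation}\label{eq:les}
\Tor_2(\cA)\to H_2\to\Tor_2(\cC)\to I/\mathfrak mI\to H_1\to\Tor_1(\cC)\to0.
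\end{equation}
Claim 1 identifies $\cC$. Claim 2 treats all degrees other than eight, and Claims 3 and 4 treat degree eight. For a six-element set $T$, let $\mathfrak n_T\subseteq S$ be generated by the $\sigma_{kl}$ with $\{k,l\}\not\subseteq T$.

\claim{1}{$\cC=\bigoplus_T(S/\mathfrak n_T)\,\eta_T$, where $\eta_T$ has weight $2e_T$.}

For $T=[6]$, put $\eta_T=y-c_1d_1$, and define the other $\eta_T$ by relabeling. By Lemma~\ref{lem:identities}(c) and the normality of $Z$, the elements $c_id_i$ lie in $\cB$. By parts (b) and (c), $y-c_kd_k-c_ld_l\in S_T$ for all distinct $k,l\in T$. Hence
\[
c_kd_k\equiv y/2\equiv\eta_T\pmod{S_T}\qquad\text{for all }k\in T.
\]
Part (b) now shows that $\mathfrak n_T\eta_T\subseteq\cA$.

Suppose that $\eta_T\in\cA$. Then $\eta_T\in S_T$ by its weight, so every $d_k$ with $k\in T$ lies in the fraction field of $S_T$. The same then holds for every element of $\cB_{2e_T}$. Such an element is integral over $\cA$, hence over $S_T$ by homogeneity, and so it lies in $S_T$. This contradicts Proposition~\ref{prop:torB}(a). Therefore $\eta_T\notin\cA$, and the $\eta_T$ minimally generate $\cC$.

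By \eqref{eq:les}, the minimal relations among them have weights of the types in Proposition~\ref{prop:torB}(b). The free module on the $\eta_T$ is zero in the types $(1^8)$, $(2^7)$ and $(2^5,1^4)$. In a weight of one of the other two types, it is spanned by a single element $\sigma_{kl}\eta_T$ with $\sigma_{kl}\in\mathfrak n_T$. This proves the claim.

\medskip
It follows that $\Tor_s(\cC)$ has a basis consisting of the $s$-fold exterior products of variables in $\mathfrak n_T$, multiplied by $\eta_T$. It is concentrated in degree $6+s$.

\claim{2}{In degrees other than eight, $I/\mathfrak mI$ has the dimensions in Table~\ref{tab:generators} and is spanned by the families (1)--(4).}

In these degrees, $I/\mathfrak mI$ is the kernel of the surjection $H_1\to\Tor_1(\cC)$. The target has dimension one in the types $(3,2^5,1)$ and $(2^6,1,1)$ and is zero otherwise. So the dimensions follow from Proposition~\ref{prop:torB}(b). We now go through the four types.

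In type $(1^8)$, the ideal $M_{p,3}$ is spanned by off-diagonal minors.

In type $(2^7)$, we have $(\mathfrak mI)_a=0$, since no generator has smaller weight. Two distinct minors as in Definition~\ref{def:generators}(2) are irreducible and not proportional, so their resultant is nonzero. By Proposition~\ref{prop:torB}(c), its relabelings span $I_a$.

Let $a=2e_T+e_7+e_8$ with $T=[6]$, and put $x=\Sigma_{T,7}$ and $x'=\Sigma_{T,8}$. By Proposition~\ref{prop:torB}(c), each class has a representative $f=\sigma_{78}g+b(x,x')$, where $g\in S_T$ and $b$ is a symmetric bilinear form over $S_T$. Evaluate $f$ on block diagonal matrices with a block of rank two on $T$ and a block of rank one on $\{7,8\}$. This shows that $g\in I_{6,2}$. No multiple of a pentad in $S$ has weight $2e_T$, so $g=\sum h_{A,B}\det\Sigma_{A,B}$ with $A\sqcup B=T$. Subtracting
\[
\tfrac12\sum h_{A,B}\big(\det\Sigma_{A\cup7,B\cup8}+\det\Sigma_{A\cup8,B\cup7}\big)\in\mathfrak mI,
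\]
we may assume that $g=0$. Setting $\lambda_8=\lambda_7$ shows that $b(x,x)\in I$. So $b(x,x)$ is a combination of septads, and $f$ is a combination of polarized septads.

In the weight of $\Theta$, every element of $\mathfrak mI$ is a combination of off-diagonal minors on eight of the indices $1,\dots,9$. Identify the indices $6,7,8,9$. Each of these minors then acquires two equal rows or two equal columns, while $\Theta$ becomes the nonzero polynomial $Q\in P$. Hence $\Theta\notin\mathfrak mI$.

\claim{3}{The map $H_2\to\Tor_2(\cC)$ is surjective in every weight $a$ not of type $(3,3,2^5)$.}

Let $W=\{i:a_i\ge2\}$. We show that the composition with $\Phi_W$ is surjective, that is, that its coordinates are linearly independent functionals. The coordinate at a basis vector $\sigma_{ij}\wedge\sigma_{kl}\,\eta_T$ is obtained by applying $\iota_{ij}\iota_{kl}$ and reading the result in $(H_0)_{2e_T}$. The map $\Phi_T$ identifies this line with $(N_0)_{4e_T}$.

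If the two variables share no index outside $T$, then $W=T$. By Proposition~\ref{prop:transfer}(i), the coordinate is a nonzero multiple of $[ij][kl]v_T$. If they are $\sigma_{il}$ and $\sigma_{kl}$ with $l\notin T$, then $W=T\cup l$. Applying (i), then (ii), then (i) again shows that the coordinate is a nonzero multiple of $[ll][il][kl]v_{W\setminus l}$. Put $v=v_{[6]}$. Up to relabeling, we must prove that each of the following six lists is linearly independent:
\[
\begin{array}{lll}
\text{(A)}&\text{type }(4,2^5,1,1):&[17][18]v;\\
\text{(B)}&\text{type }(3,3,2^4,1,1):&[17][28]v,\quad[18][27]v;\\
\text{(C)}&\text{type }(3,2^5,1^3):&[17][89]v,\quad[18][79]v,\quad[19][78]v;\\
\text{(D)}&\text{type }(2^6,1^4):&[7,10][89]v,\quad[8,10][79]v,\quad[9,10][78]v;\\
\text{(E)}&\text{type }(3,2^6,1):&[ll][1l][l8]v_{[7]\setminus l}\quad(2\le l\le7);\\
\text{(F)}&\text{type }(2^7,1,1):&[ll][l9][l8]v_{[7]\setminus l}\quad(1\le l\le7).
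\end{array}
\]
We use \eqref{eq:killed} throughout. By Lemma~\ref{lem:nonzero}, $[17][18]v$ and $[17][27]v$ are nonzero, which settles (A). Given a relation with coefficients $\gamma,\gamma'$ in (B), the operator $E_{2\to1}$ gives $\gamma-\gamma'=0$, and $E_{8\to7}$ gives $\gamma+\gamma'=0$. The operator $E_{9\to2}$ maps the first two vectors of (C) to (B) and kills the third. So the first two coefficients of any relation vanish, and the third vanishes by symmetry. The operator $E_{10\to1}$ maps (D) to (C).

In (E), the operator $E_{7\to1}$ kills the vectors with $l\le6$ and maps the last one to $[77][17][18]v$. The operator $E_{7\to2}$ maps this to $2[27][17][18]v\ne0$. So the last coefficient of any relation vanishes, and all others vanish by symmetry. Finally, $E_{9\to1}$ kills the vector with $l=1$ in (F) and maps the others to (E). By symmetry again, (F) is independent.

\claim{4}{In the weight $a=2e_{[7]}+e_1+e_2$, the space $I/\mathfrak mI$ has dimension one and is spanned by $\Xi$.}

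By Claim 2, the only minimal generators of weight smaller than $a$ are the septads on $[7]$. They reach the weight $a$ only through multiplication by $\sigma_{12}$, which is injective. Thus $\Tor_2(\cA)_a=0$. The space $\Tor_2(\cC)_a$ has the basis $\sigma_{1l}\wedge\sigma_{2l}\,\eta_{[7]\setminus l}$ with $3\le l\le7$. By \eqref{eq:les} and Proposition~\ref{prop:torB}(d), the dimension in question is $5-4=1$.

The permutations of $\{3,\dots,7\}$ permute these five basis vectors transitively up to scalars, so each has nonzero image in $I/\mathfrak mI$. For $T=[6]$, Lemma~\ref{lem:identities}(b) gives
\[
\sigma_{17}\eta_T=g_{17},\qquad\sigma_{27}\eta_T=g_{27}-\sigma_{27}\Big(\frac{g_{23}}{\sigma_{23}}-\frac{g_{13}}{\sigma_{13}}\Big).
\]
Up to sign, the image of $\sigma_{17}\wedge\sigma_{27}\,\eta_T$ is $\sigma_{27}$ times the first right-hand side minus $\sigma_{17}$ times the second. This is $\Xi$.

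\medskip
Since $H_1$ vanishes in degree eight, Claims 3 and 4 determine $I/\mathfrak mI$ in that degree. Together with Claim 2, this proves the theorem.
\end{proof}

\begin{example}
For $p=7$, counting the remaining weights of strand $2$ in the same way gives the whole minimal resolution of $\cB$:
\[
0\to S(-9)^{35}\to S(-8)^{84}\to S(-7)^{57}\to S\oplus S(-6)^7\to\cB\to0.
\]
The polynomial $1+7t^6-57t^7+84t^8-35t^9$ equals $(1-t)^3h(t)$ with $h(1)=91$, in agreement with Example~\ref{ex:degree}.
\end{example}

\subsection{Variety}

The first two families already define the variety. This was conjectured in \cite[Conjecture 28]{DSS}.

\begin{theorem}\label{thm:radical}
For every $p$, the ideal $I_{p,3}$ is the radical of the ideal generated by the off-diagonal $4\times4$-minors and the septads.
\end{theorem}

We need two lemmas. An off-diagonal $3\times3$-minor will be called a \emph{cubic}. An index $k$ is \emph{isolated} in $\sigma$ if $\sigma_{ik}=0$ for all $i\ne k$. Since $I_{6,3}=0$, a point on seven indices with an isolated index lies in $\VV(I_{7,3})$. For $k\in V$, define a one-parameter group $\tau_k^t$ by
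\[
\sigma_{ij}\mapsto\sigma_{ij}+t\sigma_{ik}\sigma_{jk}\quad(i,j\ne k),\qquad\sigma_{ik}\mapsto\sigma_{ik}.
\]
The formula also applies to diagonal entries $d_i$ with $i\neq k$. If $k$ indexes a row or a column of a minor, but not both, then $\tau_k^t$ acts by row or column operations and fixes the minor.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(a)] If all cubics on $[6]$ vanish at $\sigma$ and $\Pent_{[5]}(\sigma)\ne0$, then $\sigma_{i6}=0$ for all $i\le5$.
\item[(b)] If $\sigma_{i6}=0$ for all $i\le5$ and $\sigma_{67}\Pent_{[5]}(\sigma)\ne0$, then some septad on $[7]$ is nonzero at $\sigma$.
\item[(c)] For $k\in[7]$, the maps $\tau_k^t$ preserve $\VV(I_{7,3})$ and fix every septad on $[7]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cubics on $[6]$ span a space of dimension five, the multiplicity of $(1^6)$ in $\mathbf S_{(2^3)}$. They form a $5\times5$ linear system in $x=\Sigma_{[5],6}$, whose determinant has degree $10$. At a general point of the hypersurface $\Pent_{[5]}=0$, the column space of a rank two completion gives two independent solutions. So the determinant vanishes there to order at least two and is a constant multiple of $\Pent_{[5]}^2$. Now take the adjacency matrix of the cycle $12345$. There $\det\Sigma_{345,126}=\pm x_4$, and by cyclic symmetry the system forces $x=0$. So the constant is nonzero.

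(b) Under the assumption, $\det\Sigma_{1256,3457}=\sigma_{67}\det\Sigma_{125,345}$ and $\det\Sigma_{1356,2457}=\sigma_{67}\det\Sigma_{135,245}$. The resultant of the two smaller minors with respect to $d_5$ is a nonzero quintic in $I_{5,2}$, hence a multiple of the pentad.

(c) If $\Sigma$ has rank at most three, then so does $\Sigma+t\Sigma e_ke_k^\top\Sigma$. For general $t$, dividing its $k$th row and column by $1+td_k$ gives a completion of $\tau_k^t\sigma$. So $\VV(I_{7,3})$ is preserved. For a septad $f$, the derivative of $f\circ\tau_k^t$ at $t=0$ therefore lies in $I$. Its weight has type $(4,2^6)$, so it is zero by Theorem~\ref{thm:main}.
\end{proof}

Let $T=[6]$. We write a point on the indices $[7]$ as $(\sigma_T,x)$ with $x=\Sigma_{T,7}$. For an ordered partition $T=A\sqcup B$ into triples, put $D_{A,B}=\det\Sigma_{A,B}$. There is a bilinear form $\beta_{A,B}$ over $S_T$ such that
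\begin{equation}\label{eq:border}
\det\Sigma_{A\cup k,B\cup l}=D_{A,B}\,\sigma_{kl}-\beta_{A,B}(\Sigma_{T,k},\Sigma_{T,l})\qquad\text{for all }k,l\notin T.
\end{equation}
We call $d\in\C$ a \emph{communality for $x$} if $D_{A,B}\,d=\beta_{A,B}(x,x)$ for all $A,B$. If some cubic on $T$ is nonzero and the septads vanish at $(\sigma_T,x)$, then $x$ has a communality.

\begin{lemma}\label{lem:dichotomy}
Suppose that some cubic on $T$ is nonzero, that $x$ has a communality $d\ne0$, and that $(\sigma_T,x)\notin\VV(I_{7,3})$. Then some septad is nonzero at $(\sigma_T,x)$, and there is a $j\in T$ such that $\sigma_{ij}d=x_ix_j$ for all $i\in T\setminus j$.
\end{lemma}

\begin{proof}
Let $\sigma'=\tau_7^{-1/d}(\sigma_T,x)$. Then $\sigma'_T$ is the Schur complement of $d$, so all its cubics vanish. If its pentads vanished too, then $\sigma'_T\in\VV(I_{6,2})$. Adding the rank one matrix with last column $(x,d)$ would give $(\sigma_T,x)\in\VV(I_{7,3})$. So $\Pent_{T\setminus j}(\sigma')\ne0$ for some $j$. By Lemma~\ref{lem:tools}(a), $\sigma'_{ij}=0$ for all $i\in T\setminus j$, which is the stated identity. Moreover $x_j\ne0$, since otherwise $j$ would be isolated in $\sigma_T$ and all cubics on $T$ would vanish. Now apply Lemma~\ref{lem:tools}(b) to $\sigma'$, and then (c).
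\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $\sigma$ be a common zero of the minors and septads. By Theorem~\ref{thm:main} and the Nullstellensatz, it suffices to show that $\Xi$, the polarized septads and $\Theta$ vanish at $\sigma$. These are the subjects of Claims 1, 2 and 3, respectively.

\claim{1}{The septads on $[7]$ cut out $\VV(I_{7,3})$.}

Consider a common zero of these septads. Suppose first that all cubics on $[7]$ vanish. If all pentads vanish too, the point lies in $\VV(I_{7,2})\subseteq\VV(I_{7,3})$. Otherwise it has an isolated index, by Lemma~\ref{lem:tools}(a) and (b).

Now suppose that a cubic is nonzero, say on $T$. We may assume that $x_k\ne0$ for some $k\in T$, as otherwise $7$ is isolated. The map $\tau_k^t$ fixes the cubics on $T$ and changes the communality $d$ of $x$ to $d+tx_k^2$. By Lemma~\ref{lem:tools}(c), we may thus assume $d\ne0$. Lemma~\ref{lem:dichotomy} proves the claim.

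\claim{2}{Let $x=\Sigma_{T,7}$, $x'=\Sigma_{T,8}$ and $x(t)=x+tx'$. All septads vanish at $(\sigma_T,x(t))$ for all $t$.}

Suppose first that all cubics on $T$ vanish. If $\sigma_T\in\VV(I_{6,2})$, then $(\sigma_T,x(t))\in\VV(I_{7,3})$ by Theorem~\ref{thm:closure}. Otherwise a pentad is nonzero, say $\Pent_{[5]}$. By Lemma~\ref{lem:tools}(a) and (b), the index $6$ is isolated in $\sigma$, hence also in $(\sigma_T,x(t))$.

Now let some cubic on $T$ be nonzero. Septads are quadratic forms in $x$, so the claim is clear if $x$ and $x'$ are linearly dependent. Assume that they are independent, and let $d,d'$ be their communalities. For $k\in T$, the maps $\tau_k^t$ act linearly on $x$ and $x'$ and fix the off-diagonal $4\times4$-minors on $[8]$. So we may assume $d\ne0$ as before. By \eqref{eq:border} and the vanishing of the minors, $d(t)=d+2t\sigma_{78}+t^2d'$ is a communality for $x(t)$.

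Suppose that the claim fails. By Lemma~\ref{lem:dichotomy}, there is a $j\in T$ such that
\[
\sigma_{ij}\,d(t)=x_i(t)\,x_j(t)\qquad(i\in T\setminus j)
\]
holds for infinitely many $t$, hence identically. The left-hand sides are not all zero. It follows that there are constants $\kappa,\kappa'$ with $x_i=\kappa\sigma_{ij}$ and $x'_i=\kappa'\sigma_{ij}$ for all $i\in T\setminus j$. Choose $A,B$ with $D_{A,B}\ne0$ and $j\in A$. In $\Sigma_{A\cup7,B\cup8}$, subtract $\kappa$ times row $j$ from row $7$. Since the determinant vanishes, we get $\sigma_{78}=\kappa x'_j$. In the same way, $\sigma_{78}=\kappa'x_j$. Hence $x$ and $x'$ are linearly dependent, a contradiction.

\claim{3}{$\Theta(\sigma)=0$.}

Suppose first that a cubic on $[5]\cup l$ is nonzero for some $l\in\{6,7,8,9\}$. By symmetry, $l=6$. Fix $A,B$ with $D_{A,B}\ne0$. In $\Theta$, replace $\sigma_{78},\sigma_{79},\sigma_{89}$ by the values of the symmetrization of $\beta_{A,B}/D_{A,B}$ on the corresponding pairs of the vectors $\Sigma_{T,7},\Sigma_{T,8},\Sigma_{T,9}$. The result is a symmetric trilinear form $\widetilde\Theta$ in these three vectors. By \eqref{eq:border}, it agrees with $\Theta$ at $\sigma$ and at all matrices of rank three with $D_{A,B}\ne0$. Taking $\lambda_7=\lambda_8=\lambda_9$ shows that $D_{A,B}\,\widetilde\Theta(x,x,x)\in I_{7,3}$.

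By Claim 2, the septads vanish at $(\sigma_T,x)$ for every $x$ in the span of the three vectors. By Claim 1, $\widetilde\Theta(x,x,x)$ vanishes on this span. Polarizing gives $\Theta(\sigma)=0$.

Now suppose that all cubics on $[5]\cup l$ vanish for $6\le l\le9$. If $\Pent_{[5]}(\sigma)\ne0$, then these four indices are isolated by Lemma~\ref{lem:tools}(a) and (b), so $\Theta(\sigma)=0$. Let $\Pent_{[5]}(\sigma)=0$, and let $x\ne0$ lie in the span of $x^6,\dots,x^9\in\C^5$. The cubics are linear in the last column, so they vanish at $(\sigma_{[5]},x)$. They also vanish at its image under $\tau_6^{-t}$. By Lemma~\ref{lem:tools}(a), $\Pent_{[5]}(\sigma_{ij}-tx_ix_j)=0$ for all $t$. Hence $b_2$ and $b_4$ vanish on the span, and $\Theta(\sigma)=0$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

We determined the minimal generators of the three-factor ideal for any number of observed variables. Each generator involves at most nine of them, and this bound is attained. Minors and septads, which involve at most eight, define the same variety. For an arbitrary number of factors, we described the variety and computed its degree. Our proofs use characteristic zero, and they do not produce a Gr\"obner basis.

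\subsection{Models with more than three factors}
Proposition~\ref{prop:transfer} holds for all $m$, but the passage from $H_s$ to the ideal becomes harder. For $m=4$, the summand $\mathbf S_{(4^7)}\subseteq\TT_6$ gives a nonzero class in $H_{-1}$ of type $(2^7)$. Thus $\cO_Z$ has higher cohomology, and $H_s$ no longer describes $\cB$ alone.

\begin{question}
What are the modules $H^i(Z,\cO_Z)$ and $\cB/\cA$ for $m\ge4$? How many indices can a minimal generator of $I_{p,m}$ involve?
\end{question}

\subsection{Sparse three-factor models}
In a sparse factor analysis model \cite{DGPS}, the polynomials of Theorem~\ref{thm:main} vanish on every set of observed nodes with at most three latent parents in total. Zeros in the loading matrix can add further invariants.

\begin{question}
Which polynomials must be added to generate the ideal of a sparse three-factor model? Do they again involve at most nine observed variables?
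\end{question}

\end{document}
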